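\documentclass{amsart}
\usepackage{amssymb, amsmath, url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\VL}{\mathsf{V=L}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\Gd}{\mathsf{G}_\delta}
\newcommand{\Fs}{\mathsf{F}_\sigma}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\ran}{\mathsf{ran}}
\newcommand{\mov}{\mathsf{mov}}
\newcommand{\re}{\upharpoonright}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\QQQ}{\mathbb{Q}}

\begin{document}

\title{Not every compact metrizable space is $\sigma$-homogeneous}
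\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider separable metrizable spaces only. Agostini and Medini proved that finite-dimensional analytic spaces are $\sigma$-homogeneous, and asked whether this is true of all analytic spaces, or at least of the compact ones. We settle this problem by proving the following:
\begin{itemize}
\item There exists a compact, weakly infinite-dimensional absolute retract that is not $\sigma$-homogeneous,
\item Every strongly infinite-dimensional compact space has a Polish subspace that is not $\sigma$-homogeneous, and whose homogeneous subspaces are all zero-dimensional.
\end{itemize}
No restriction is placed on the complexity of the witnesses, and both results are theorems of $\ZF+\DC$. It follows that, in $\ZFC$, the least number of homogeneous subspaces that suffices to cover every analytic space is $\aleph_1$. We also answer a question of Agostini and Medini on countable-dimensional spaces.
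\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this article, the word \emph{space} stands for separable metrizable topological space, and the ambient theory is $\ZF+\DC$ unless a stronger one is mentioned. A space is \emph{homogeneous} if its group of homeomorphisms acts transitively on it, and it is \emph{$\sigma$-homogeneous} if it can be covered by countably many homogeneous subspaces. These subspaces are called \emph{witnesses}, and their complexity is measured relative to the space that they cover.

Ostrovsky \cite{ostrovsky} proved that finite-dimensional Borel spaces are $\sigma$-homogeneous. Medini and Vidny\'anszky \cite{medini_vidnyanszky} showed that all zero-dimensional spaces are $\sigma$-homogeneous under $\AD$. They also constructed zero-dimensional counterexamples, one in $\ZFC$ and a coanalytic one under $\VL$.\footnote{\,For spaces that require a prescribed countable number of homogeneous subspaces, see \cite[Section 7]{agostini_medini} and \cite{komov}.} The starting point of the present article is \cite[Theorem 6.1]{agostini_medini}, which reads as follows.

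\begin{theorem}[Agostini, Medini]\label{theorem_am}
If $X$ is analytic and finite-dimensional, then $X$ is $\sigma$-homogeneous. The witnesses can be chosen to be analytic, or to be pairwise disjoint and $\bD^1_2$.
\end{theorem}

Agostini and Medini observed that the same holds for countable-dimensional spaces. They asked whether the assumption on the dimension can be removed altogether (see \cite[Question 8.1]{agostini_medini}), and pointed out that this was unknown even for compact spaces. Our main result is that it cannot be removed. In fact, it cannot even be weakened to property $C$, which lies between countable-dimensionality and weak infinite-dimensionality.

\begin{theorem}\label{theorem_intro_compact}
There exists a compact absolute retract with property $C$ that is not $\sigma$-homogeneous.
\end{theorem}

Since the proof takes place in $\ZF+\DC$, this counterexample also exists under $\AD$. As in \cite{medini_vidnyanszky}, the obstruction to $\sigma$-homogeneity is a hereditary form of rigidity. It is given by the following result (see Theorem \ref{theorem_polish}), from which Theorem \ref{theorem_intro_compact} will be deduced in Section \ref{section_compact}.

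\begin{theorem}\label{theorem_intro_polish}
Every strongly infinite-dimensional compact space has a Polish subspace $X$ that is not countable-dimensional, and such that every homeomorphism between two subspaces of $X$ is the identity outside of a zero-dimensional set.
\end{theorem}

In Section \ref{section_optimality} we give the version of Theorem \ref{theorem_am} that does hold for all analytic spaces: in $\ZFC$, it is enough to allow $\aleph_1$ witnesses. By Theorem \ref{theorem_intro_compact}, this bound is sharp. The same section contains an affirmative answer to \cite[Question 8.2]{agostini_medini}.

The proof of Theorem \ref{theorem_intro_polish} has two steps. In Section \ref{section_reduction} we show that, up to sets of small dimension, there are only countably many homeomorphisms to consider. In Section \ref{section_selection} we diagonalize against countably many homeomorphisms, in such a way that the resulting set is $\Gd$.

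Several ideas come from earlier work. Producing a totally disconnected space of high dimension by selecting one point from each member of a parametrized family of intersections of partitions is a classical technique (see Rubin, Schori and Walsh \cite{rubin_schori_walsh}). Compactifying such a space with a countable-dimensional remainder is the way in which Pol \cite{pol} solved Alexandroff's problem. Although no computability theory will be used, we were also guided by Miller's continuous degrees \cite{miller} and by their connection with dimension, due to Kihara and Pauly \cite{kihara_pauly}. In particular, Section \ref{section_reduction} rests on a topological version of the fact that continuous degrees are almost total, due to Andrews, Igusa, Miller and Soskova \cite{aims}, while Lemmas \ref{lemma_coding} and \ref{lemma_deciding} are inspired by the way in which \cite{miller} and \cite{kihara_pauly} control the reals computed by a point of the Hilbert cube.

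\section{Preliminaries and conventions}\label{section_preliminaries}

A \emph{partial homeomorphism} of a space $Z$ is a homeomorphism $h:\dom(h)\longrightarrow\ran(h)$ between two arbitrary subspaces of $Z$. For such an $h$, set
$$
\mov(h)=\{p\in\dom(h):h(p)\neq p\}.
$$
If $Y\subseteq S\times E$ and $z\in S$, then $Y_z$ denotes the section $\{x\in E:(z,x)\in Y\}$. A space is \emph{totally disconnected} if its clopen sets separate points. A \emph{compact absolute retract} is a space homeomorphic to a retract of $[0,1]^\omega$.

The following facts from descriptive set theory can be found in \cite[3.11, 13.1--13.5 and 15.1]{kechris}. A subspace of a Polish space is Polish iff it is $\Gd$. Given countably many Borel subsets of a Polish space, there is a finer zero-dimensional Polish topology that makes all of them clopen. Two comparable Polish topologies have the same Borel sets.

For dimension theory we follow \cite{engelking}, except that the empty space counts as zero-dimensional. A space is \emph{countable-dimensional} if it is a countable union of zero-dimensional subspaces. Finite-dimensional spaces are countable-dimensional. A space that is covered by open zero-dimensional (respectively countable-dimensional) subspaces is itself zero-dimensional (respectively countable-dimensional). Compact totally disconnected spaces are zero-dimensional.

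Let $A$ and $B$ be disjoint non-empty closed subsets of a compact space $E$. Define
$$
\Sep(A,B)=\{f\in C(E):f<0\text{ on }A\text{ and }f>0\text{ on }B\},
$$
where $C(E)$ is the separable Banach space of continuous real-valued functions on $E$. This set is non-empty, convex and open. The zero sets of its elements are exactly the partitions between $A$ and $B$ in the sense of dimension theory. Accordingly, a compact space $E$ is \emph{strongly infinite-dimensional} iff there are pairs $(A_i,B_i)$ as above for $i\in\omega$ such that, however one picks $f_i\in\Sep(A_i,B_i)$ for $i\in\omega$, the $f_i$ have a common zero. Such a family of pairs is called \emph{essential}. The standard example is given by the pairs of opposite faces of $[0,1]^\omega$. All other compact spaces are \emph{weakly infinite-dimensional}. We will use the separation theorem \cite[Theorem 1.2.11]{engelking} in the following form.

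\begin{lemma}\label{lemma_separation}
Let $A$ and $B$ be disjoint non-empty closed subsets of a compact space $E$, and let $N\subseteq E$ be zero-dimensional. Then some $f\in\Sep(A,B)$ has no zeros in $N$.
\end{lemma}

A space $Z$ has \emph{property $C$} if, given open covers $\UU_n$ of $Z$ for $n\in\omega$, there are families $\VV_n$ of pairwise disjoint open sets such that each member of $\VV_n$ is contained in a member of $\UU_n$, and $\bigcup_{n\in\omega}\VV_n$ covers $Z$. Compact spaces with property $C$ are weakly infinite-dimensional (see \cite[Chapter 6]{engelking}).

Finally, we record a standard consequence of compactness.

\begin{lemma}\label{lemma_embedding}
Let $\theta:K\longrightarrow Z$ be continuous, where $K$ is compact. Assume that $A\subseteq K$ and that $\theta^{-1}(\theta(a))=\{a\}$ for every $a\in A$. Then $\theta\re A$ is an embedding.
\end{lemma}
\begin{proof}
If $a,a_n\in A$ and $\theta(a_n)\to\theta(a)$, then $a$ is the only possible cluster point in $K$ of the sequence $\langle a_n:n\in\omega\rangle$. Hence $a_n\to a$.
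\end{proof}

\section{Countably many partial homeomorphisms suffice}\label{section_reduction}

Every partial homeomorphism $h$ can be coded by some $r\in 2^\omega$. The idea behind the next theorem is that, for most points $p$, the code $r$ can be read off from one coordinate of $p$, and also from one coordinate of $h(p)$.

\begin{theorem}\label{theorem_reduction}
Let $E$ be a compact space. Then there exist a countable family $\HH$ of partial homeomorphisms of $E$ and a countable-dimensional $T\subseteq E$ with the following property. For every partial homeomorphism $h$ of $E$ there is a zero-dimensional $N\subseteq E$ such that, whenever $p\in\dom(h)\setminus(T\cup N)$, some $g\in\HH$ satisfies $p\in\dom(g)$ and $g(p)=h(p)$.
\end{theorem}
\begin{proof}
We can assume that $E\subseteq[0,1]^\omega$. Fix embeddings $e_k:2^\omega\longrightarrow\RRR$ for $k\in\omega$ such that every non-empty open interval contains the range of some $e_k$. Let $\{C_n:n\in\omega\}$ list the compact sets
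$$
\{(r,p)\in 2^\omega\times E:p(j)=e_k(r)\}
$$
for $j,k\in\omega$. The projection $(r,p)\longmapsto p$ is injective on each $C_n$, hence it embeds $C_n$ in $E$. Set $W=(2^\omega\times E)\setminus\bigcup_{n\in\omega}C_n$.

We claim that $W$ is zero-dimensional. Given $(r,p)\in W$, $j\in\omega$ and $\varepsilon>0$, pick $k$ and $\ell$ such that $\ran(e_k)\subseteq(p(j)-\varepsilon,p(j))$ and $\ran(e_\ell)\subseteq(p(j),p(j)+\varepsilon)$. Then
$$
\{(r',p')\in W:e_k(r')<p'(j)<e_\ell(r')\}
$$
is a clopen neighborhood of $(r,p)$ in $W$ on which $|p'(j)-p(j)|<\varepsilon$. Intersecting finitely many such sets with a set of the form $V\times E$, where $V\subseteq 2^\omega$ is clopen, yields arbitrarily small clopen neighborhoods of $(r,p)$ in $W$. This proves the claim.

By \cite[Theorem 22.3]{kechris}, there is a closed $F\subseteq 2^\omega\times E\times E$ such that every closed subset of $E\times E$ is of the form $F_r$. Define
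$$
R=\{(r,p,q)\in F:\text{for all }(p',q')\in F_r,\ p'=p\text{ iff }q'=q\}.
$$
By Lemma \ref{lemma_embedding}, both $(r,p,q)\longmapsto(r,p)$ and $(r,p,q)\longmapsto(r,q)$ are embeddings of $R$. Given $m,n\in\omega$, set
\begin{align*}
R_{m,n}&=\{(r,p,q)\in R:(r,p)\in C_m\text{ and }(r,q)\in C_n\},\\
R_m&=\{(r,p,q)\in R:(r,p)\in C_m\text{ and }(r,q)\in W\}.
\end{align*}
Both $(r,p,q)\longmapsto p$ and $(r,p,q)\longmapsto q$ are embeddings of $R_{m,n}$. Therefore, the projection of $R_{m,n}$ on $E\times E$ is the graph of a partial homeomorphism $g_{m,n}$ of $E$. The space $R_m$ is zero-dimensional because it embeds in $W$, and $(r,p,q)\longmapsto p$ is an embedding of $R_m$. So the range $T_m$ of this embedding is zero-dimensional. Set $\HH=\{g_{m,n}:m,n\in\omega\}$ and $T=\bigcup_{m\in\omega}T_m$.

Now let $h$ be a partial homeomorphism of $E$, and pick $r$ such that $F_r$ is the closure of the graph of $h$. Since $h$ and $h^{-1}$ are continuous, $(r,p,h(p))\in R$ for every $p\in\dom(h)$. Set $N=W_r$, and let $p\in\dom(h)\setminus(T\cup N)$. Since $p\notin N$, there is $m$ such that $(r,p)\in C_m$. Since $p\notin T_m$, we have $(r,h(p))\notin W$, so there is $n$ such that $(r,h(p))\in C_n$. Then $g_{m,n}(p)=h(p)$.
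\end{proof}

\section{A selection theorem}\label{section_selection}

For the whole of this section, fix a compact space $E$ and pairs $(A_i,B_i)$ of disjoint non-empty closed subsets of $E$ for $i\in\omega$. Also fix continuous functions $\xi_i:E\longrightarrow[0,1]$ such that $\xi_i=0$ on $A_i$ and $\xi_i=1$ on $B_i$.

Given $n\leq m<\omega$, call $K\subseteq E$ \emph{$(n,m)$-small} if there are $f_i\in\Sep(A_i,B_i)$ for $n\leq i<m$ with no common zero in $K$. (For $m=n$, this means that $K=\varnothing$.) This property is preserved by shrinking $K$ and by increasing $m$. Call $K$ \emph{$n$-large} if it is compact and it is not $(n,m)$-small for any $m\geq n$. Equivalently, $K$ is compact and every choice of $f_i\in\Sep(A_i,B_i)$ for $n\leq i<\omega$ has a common zero in $K$. Our goal is the following result.

\begin{theorem}\label{theorem_selection}
Let $P$ be a $\Gd$ subset of $2^\omega$, let $Y$ be a closed subset of $P\times E$ such that $Y_z$ is $0$-large for every $z\in P$, and let $\HH$ be a countable family of partial homeomorphisms of $P\times E$. Then there exists a $\Gd$ subset $X$ of $Y$ such that:
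\begin{itemize}
\item $|X_z|=1$ for every $z\in P$,
\item If $h\in\HH$, $p\in X\cap\dom(h)$ and $h(p)\in X$, then $h(p)=p$.
\end{itemize}
\end{theorem}

We begin with the basic properties of large sets. Item (3) is a gluing argument of the kind that is familiar from the theory of Cantor manifolds.

\begin{lemma}\label{lemma_large}
Let $n\leq m<\omega$.
\begin{enumerate}
\item Every $n$-large set is non-empty, and the intersection of a decreasing sequence of $n$-large sets is $n$-large.
\item If $K$ is $n$-large and $0<t<1$, then $K\cap\xi_n^{-1}(t)$ is $(n+1)$-large.
\item If $K$ is $n$-large, $V_0,\ldots,V_\ell$ are pairwise disjoint open subsets of $E$, and each $K\cap V_k$ is $(n,m)$-small, then $K\setminus\bigcup_{k\leq\ell}V_k$ is $m$-large.
\item If $S$ is a space and $Y\subseteq S\times E$ is closed, then $\{z\in S:Y_z\text{ is }(n,m)\text{-small}\}$ is open in $S$.
\end{enumerate}
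\end{lemma}
\begin{proof}
Item (1) follows from compactness, and (2) holds because $\xi_n-t\in\Sep(A_n,B_n)$. Item (4) holds because $\{z\in S:Y_z\cap L=\varnothing\}$ is open for every compact $L\subseteq E$.

Suppose that (3) fails, as witnessed by $f_i\in\Sep(A_i,B_i)$ for $i\geq m$. Then the set $L$ of the common zeros of these functions in $K$ is contained in $\bigcup_{k\leq\ell}V_k$. So the sets $L_k=L\cap V_k$ are compact, pairwise disjoint, and they cover $L$. Let $\lambda_0,\ldots,\lambda_\ell$ be a partition of unity on $E$ such that $\lambda_k=1$ on $L_k$. For each $k$, pick $f_{i,k}\in\Sep(A_i,B_i)$ for $n\leq i<m$ with no common zero in $L_k$. By convexity, $f_i=\sum_{k\leq\ell}\lambda_kf_{i,k}$ is negative on $A_i$ and positive on $B_i$ for $n\leq i<m$. These functions have no common zero in $L$. Hence the $f_i$ for $i\geq n$ have no common zero in $K$, which is impossible.
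\end{proof}

We will obtain $X$ by shrinking all the sections of $Y$ simultaneously in $\omega$ steps, keeping them large. Doing this naively would only give a Borel set. To get a $\Gd$ set, after each step we will record the Borel information used so far in the value of one of the functions $\xi_i$.

Let $S$ be a $\Gd$ subset of $2^\omega$. When $\tau$ is a further topology on $S$, the prefix ``$\tau$-'' will refer to $(S,\tau)$ or to $(S,\tau)\times E$. Topological notions without a prefix always refer to the usual topologies. A \emph{condition on $S$} is a triple $(Y,\nu,\tau)$ such that:
\begin{enumerate}
\item[(C1)] $\tau$ is a Polish topology on $S$ that contains the usual one, and $\nu:S\longrightarrow\omega$ is $\tau$-continuous,
\item[(C2)] $Y\subseteq S\times E$ is both $\Gd$ and $\tau$-closed,
\item[(C3)] $Y_z$ is $\nu(z)$-large for every $z\in S$,
\item[(C4)] $Y\cap(F\times E)$ is $\Fs$ in $Y$ for every $\tau$-closed $F\subseteq S$.
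\end{enumerate}
A condition $(Y',\nu',\tau')$ on $S$ \emph{extends} $(Y,\nu,\tau)$ if $Y'\subseteq Y$. A subset of $S\times E$ is \emph{$\tau$-simple} if it is a countable union of sets of the form $F\times V$, where $F\subseteq S$ is $\tau$-closed and $V\subseteq E$ is open. Notice that $U\cap(F\times E)$ is $\tau$-simple whenever $U\subseteq S\times E$ is $\tau$-open and $F\subseteq S$ is $\tau$-$\Fs$.

\begin{lemma}\label{lemma_coding}
Let $(Y,\nu,\tau)$ be a condition on $S$, let $R\subseteq S\times E$ be $\tau$-simple, and let $\mu:S\longrightarrow\omega$ have $\tau$-$\Fs$ fibers. Assume that $(Y\setminus R)_z$ is $\mu(z)$-large for every $z\in S$. Let $b:S\longrightarrow\omega$ be Borel. Then there exists a condition $(Y',\nu',\tau')$ on $S$ such that:
\begin{itemize}
\item $Y'\subseteq Y\setminus R$,
\item $b$ is $\tau'$-continuous,
\item If $(z,x)\in Y'$, then $\xi_{\mu(z)}(x)>1/2$ when $b(z)=0$, and $\xi_{\mu(z)}(x)<1/2$ when $b(z)\neq 0$.
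\end{itemize}
\end{lemma}
\begin{proof}
Write $R=\bigcup_{n\in\omega}(F_n\times V_n)$, with $F_n$ $\tau$-closed and $V_n$ open. Let $\tau'\supseteq\tau$ be a zero-dimensional Polish topology in which the $F_n$, the fibers of $\mu$ and the fibers of $b$ are clopen. Since zero-dimensional spaces embed in every open interval, there is an embedding $e:(S,\tau')\longrightarrow(0,1)$ such that $e(z)>1/2$ when $b(z)=0$, and $e(z)<1/2$ when $b(z)\neq 0$. Define $\nu'=\mu+1$ and
$$
Y'=\{(z,x)\in Y\setminus R:\xi_{\mu(z)}(x)=e(z)\}.
$$
The three items in the statement and (C1) are clear, and so is the fact that $Y'$ is $\tau'$-closed. Lemma \ref{lemma_large}(2) gives (C3).

Next we show that $Y'$ is $\Gd$. By (C4), the set $Y\cap R$ and the sets $Z^k=Y\cap(\mu^{-1}(k)\times E)$ for $k\in\omega$ are $\Fs$ in $Y$. Let $\Gamma=\{(z,e(z)):z\in S\}$, viewed as a subspace of $2^\omega\times[0,1]$ with the usual topology. The function $z\longmapsto(z,e(z))$ is a homeomorphism from $(S,\tau')$ onto $\Gamma$. So $\Gamma$ is Polish, hence $\Gd$ in $2^\omega\times[0,1]$. It follows that
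$$
Y\setminus Y'=(Y\cap R)\cup\bigcup_{k\in\omega}\{(z,x)\in Z^k:(z,\xi_k(x))\notin\Gamma\}
$$
is $\Fs$ in $Y$. Since $Y$ is $\Gd$, this establishes (C2).

Finally, let $F\subseteq S$ be $\tau'$-closed, and let $L$ be the closure of $e[F]$ in $[0,1]$. Since $e$ is an embedding, $F=e^{-1}[L]$. Therefore
$$
Y'\cap(F\times E)=\bigcup_{k\in\omega}\{(z,x)\in Y'\cap Z^k:\xi_k(x)\in L\}
$$
is $\Fs$ in $Y'$, which establishes (C4).
\end{proof}

The next lemma says that a partial continuous function into $2^\omega$ can be made to depend on the first coordinate only.

\begin{lemma}\label{lemma_deciding}
Let $(Y,\nu,\tau)$ be a condition on $S$, let $D\subseteq S\times E$ be arbitrary, and let $\varphi:D\longrightarrow 2^\omega$ be $\tau$-continuous. Then there exist an extension $(Y',\nu',\tau')$ of $(Y,\nu,\tau)$ and a Borel function $g:S\longrightarrow 2^\omega$ such that $\varphi(z,x)=g(z)$ for every $(z,x)\in Y'\cap D$. The same holds with $\{0,1\}$ in place of $2^\omega$.
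\end{lemma}
\begin{proof}
The last sentence follows from the rest, by identifying $0$ and $1$ with the constant sequences and replacing $g(z)$ with $g(z)(0)$.

Given $k\in\omega$, the sets $\{p\in D:\varphi(p)(k)=i\}$ for $i\in 2$ are disjoint and $\tau$-open relative to $D$. By metrizability, they are contained in disjoint $\tau$-open sets $U_{k,i}\subseteq S\times E$. Set
$$
U^s=\bigcap_{k\in\dom(s)}U_{k,s(k)}\text{ for }s\in 2^{<\omega},\qquad Y^s=Y\setminus\bigcup_{k\in\dom(s)}U_{k,1-s(k)}\text{ for }s\in 2^{\leq\omega},
$$
where $U^\varnothing=S\times E$. Each $Y^s$ is $\tau$-closed, and the following hold:
\begin{enumerate}
\item[(a)] For each $\ell\in\omega$, the sets $U^s$ for $s\in 2^\ell$ are $\tau$-open, pairwise disjoint, cover $D$, and satisfy $Y\cap U^s\subseteq Y^s$,
\item[(b)] If $w\in 2^\omega$ and $p\in Y^w\cap D$, then $\varphi(p)=w$.
\end{enumerate}
Given $s\in 2^{<\omega}$, define
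$$
F_s=\{z\in S:Y^s_z\text{ is }\nu(z)\text{-large}\}\quad\text{and}\quad G_s=\bigcap_{\ell\geq|s|}\bigcup\{F_t:s\subseteq t\in 2^\ell\}.
$$
These sets are $\tau$-closed, by Lemma \ref{lemma_large}(4) and the $\tau$-continuity of $\nu$. For each $z\in S$, the set $\{t\in 2^{<\omega}:z\in F_t\}$ is a tree. By K\"onig's Lemma, it has an infinite branch through $s$ iff $z\in G_s$. Set $G=G_\varnothing$. We will treat $G$ and $S\setminus G$ separately.

For $z\in G$, let $g(z)$ be the leftmost infinite branch of this tree, and set $\mu(z)=\nu(z)$. By Lemma \ref{lemma_large}(1), the set $Y^{g(z)}_z$ is $\mu(z)$-large. Given $s\in 2^\ell$, we have
$$
\{z\in G:s\subseteq g(z)\}=G_s\setminus\bigcup\{G_t:t\in 2^\ell\text{ and }t<_{\mathrm{lex}}s\}.
$$
Hence the sets $G^{k,i}=\{z\in G:g(z)(k)=i\}$ are $\tau$-$\Fs$. Extend $g$ to a Borel function on $S$ by making it constant on $S\setminus G$.

The set $S\setminus G$ is the union of the $\tau$-open sets
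$$
O_{\ell,m}=\{z\in S:\nu(z)\leq m\text{ and }Y^s_z\text{ is }(\nu(z),m)\text{-small for every }s\in 2^\ell\}
$$
for $\ell,m\in\omega$. By listing these sets in a sequence and removing from each one its predecessors, we obtain pairwise disjoint $\tau$-$\Fs$ sets $O'_{\ell,m}\subseteq O_{\ell,m}$ with the same union. For $z\in O'_{\ell,m}$, set $\mu(z)=m$. By (a) and Lemma \ref{lemma_large}(3), the set $Y_z\setminus\bigcup_{s\in 2^\ell}U^s_z$ is $\mu(z)$-large for every such $z$.

The function $\mu:S\longrightarrow\omega$ has $\tau$-$\Fs$ fibers, and the set
$$
R=\bigcup_{k\in\omega,\,i\in 2}\big(U_{k,1-i}\cap(G^{k,i}\times E)\big)\cup\bigcup_{\ell,m\in\omega}\,\bigcup_{s\in 2^\ell}\big(U^s\cap(O'_{\ell,m}\times E)\big)
$$
is $\tau$-simple. If $z\in G$ then $(Y\setminus R)_z=Y^{g(z)}_z$. If $z\in O'_{\ell,m}$ then $(Y\setminus R)_z=Y_z\setminus\bigcup_{s\in 2^\ell}U^s_z$, which is disjoint from $D_z$ by (a). Thus every $(Y\setminus R)_z$ is $\mu(z)$-large, and (b) shows that $\varphi(z,x)=g(z)$ on $(Y\setminus R)\cap D$. It remains to apply Lemma \ref{lemma_coding} with a constant $b$.
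\end{proof}

\begin{lemma}\label{lemma_killing}
Let $(Y,\nu,\tau)$ be a condition on $S$, let $S_0$ be a clopen subset of $S$, and set $S_1=S\setminus S_0$. Let $h$ be a partial homeomorphism of $S\times E$ such that $\dom(h)\subseteq S_0\times E$ and $\ran(h)\subseteq S_1\times E$. Then there exists an extension $(Y',\nu',\tau')$ of $(Y,\nu,\tau)$ such that $h(p)\notin Y'$ for every $p\in Y'\cap\dom(h)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lemma_deciding} to the first coordinate of $h$, and then to the first coordinate of $h^{-1}$. After replacing $(Y,\nu,\tau)$ with the resulting extension, we have Borel functions $g_0,g_1:S\longrightarrow 2^\omega$ such that
\begin{equation}\label{equation_matching}
\text{if }(z,x),(w,y)\in Y\text{ and }h(z,x)=(w,y)\text{, then }w=g_0(z)\text{ and }z=g_1(w).\tag{$*$}
\end{equation}
Since $S_0$ is clopen, a condition on $S$ restricts to conditions on $S_0$ and $S_1$. Conversely, conditions on $S_0$ and $S_1$ combine into a condition on $S$, whose topology is the sum of the two topologies. So we can extend the two restrictions of $(Y,\nu,\tau)$ independently.

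We begin with $S_0$. Define a Borel function $j:S_0\longrightarrow\omega$ by setting $j(z)=\nu(g_0(z))$ if $g_0(z)\in S_1$, and $j(z)=0$ otherwise. Lemma \ref{lemma_coding}, with $R=\varnothing$, $\mu=\nu\re S_0$ and $b=j$, gives an extension whose topology $\tau_0$ makes $j$ continuous. Given $(z,x)\in\dom(h)$, set
$$
u(z,x)=\xi_{j(z)}(y),\text{ where }h(z,x)=(w,y).
$$
Then $u$ is $\tau_0$-continuous. Let $D=\{p\in\dom(h):u(p)\neq 1/2\}$, and define $\varphi:D\longrightarrow\{0,1\}$ by setting $\varphi(p)=0$ if $u(p)<1/2$, and $\varphi(p)=1$ if $u(p)>1/2$. Lemma \ref{lemma_deciding} gives a further extension, with first component $Y^0\subseteq Y\cap(S_0\times E)$, and a Borel function $c:S_0\longrightarrow\{0,1\}$ such that $\varphi(z,x)=c(z)$ on $Y^0\cap D$.

Now consider $S_1$. Define a Borel function $b:S_1\longrightarrow\{0,1\}$ by setting $b(w)=c(g_1(w))$ if $g_1(w)\in S_0$, and $b(w)=0$ otherwise. Lemma \ref{lemma_coding}, with $R=\varnothing$ and $\mu=\nu\re S_1$, gives an extension with first component $Y^1\subseteq Y\cap(S_1\times E)$ such that every $(w,y)\in Y^1$ satisfies
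\begin{equation}\label{equation_flip}
\xi_{\nu(w)}(y)>1/2\text{ if }b(w)=0,\qquad\xi_{\nu(w)}(y)<1/2\text{ if }b(w)=1.\tag{$**$}
\end{equation}

Combine the two conditions, so that $Y'=Y^0\cup Y^1$. Suppose that $(z,x)\in Y^0$ and $h(z,x)=(w,y)\in Y^1$. By \eqref{equation_matching}, we have $j(z)=\nu(w)$ and $b(w)=c(z)$. In particular, $u(z,x)=\xi_{\nu(w)}(y)$. So \eqref{equation_flip} shows that $(z,x)\in D$ and $\varphi(z,x)=1-c(z)$, contrary to the choice of $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_selection}]
The set $Y$, the constant function $0$ and the usual topology form a condition on $P$. Fix a countable base for $E$, and consider the following countably many requirements on a condition $(Y',\nu',\tau')$:
\begin{enumerate}
\item For each pair of disjoint basic open sets $V_0,V_1\subseteq E$: no section of $Y'$ meets both $V_0$ and $V_1$,
\item For each $h\in\HH$ and each clopen $C\subseteq 2^\omega$: there is no $p\in Y'\cap\dom(h)\cap(C\times E)$ such that $h(p)\in Y'\setminus(C\times E)$.
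\end{enumerate}
Every condition can be extended so as to meet any one of them. For (1), apply Lemma \ref{lemma_deciding} to the function with value $i$ on $P\times V_i$. For (2), apply Lemma \ref{lemma_killing} to $S_0=P\cap C$ and the appropriate restriction of $h$. Using $\DC$, we obtain conditions $(Y^n,\nu^n,\tau^n)$ for $n\in\omega$ such that $Y=Y^0\supseteq Y^1\supseteq\cdots$ and every requirement is met by one of them.

The set $X=\bigcap_{n\in\omega}Y^n$ is $\Gd$ by (C2). Each $X_z$ is the intersection of a decreasing sequence of non-empty compact sets, so it is non-empty. By (1), it is a singleton. Hence distinct points of $X$ have distinct first coordinates, which are separated by a clopen subset of $2^\omega$. By (2), no $h\in\HH$ maps a point of $X$ to a different point of $X$.
\end{proof}

\section{Not every Polish space is $\sigma$-homogeneous}\label{section_polish}

We can now combine the results of the previous two sections.

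\begin{theorem}\label{theorem_polish}
Let $E$ be a strongly infinite-dimensional compact space. Then $E$ has a totally disconnected Polish subspace $X$ such that:
\begin{enumerate}
\item $X$ is not countable-dimensional,
\item $\mov(h)$ is zero-dimensional for every partial homeomorphism $h$ of $X$,
\item Every homogeneous subspace of $X$ is zero-dimensional.
\end{enumerate}
In particular, $X$ is not $\sigma$-homogeneous.
\end{theorem}
\begin{proof}
Split an infinite essential family in $E$ into a single pair $(A,B)$ and three infinite sequences $(A_i,B_i)$, $(A'_i,B'_i)$ and $(A''_i,B''_i)$ for $i\in\omega$. Largeness will refer to the first sequence. Fix a continuous $\pi:E\longrightarrow[0,1]$ such that $\pi=0$ on $A$ and $\pi=1$ on $B$, and an embedding $\iota:2^\omega\longrightarrow(0,1)$.

Let $\HH$ and $T$ be given by Theorem \ref{theorem_reduction}. Since $T$ is countable-dimensional, Lemma \ref{lemma_separation} gives $t_i\in\Sep(A''_i,B''_i)$ for $i\in\omega$ with no common zero in $T$. Let $P\subseteq 2^\omega$ be a copy of $\omega^\omega$. As every non-empty Polish space is a continuous image of $\omega^\omega$, there is a continuous surjection
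$$
P\longrightarrow\prod_{i\in\omega}\Sep(A'_i,B'_i),\qquad z\longmapsto\langle f_{z,i}:i\in\omega\rangle.
$$
Consider the closed set
$$
Y=\{(z,x)\in P\times E:\pi(x)=\iota(z)\text{ and }f_{z,i}(x)=t_i(x)=0\text{ for every }i\in\omega\}.
$$
Since $\pi-\iota(z)\in\Sep(A,B)$ and the whole family of pairs is essential, each $Y_z$ is $0$-large. The projection $\rho:Y\longrightarrow E$ is an embedding, because $z=\iota^{-1}(\pi(x))$ for $(z,x)\in Y$. So, for every $g\in\HH$, the composition $\rho^{-1}\circ g\circ\rho$ (with its natural domain) is a partial homeomorphism of $P\times E$. Let $X'\subseteq Y$ be obtained by applying Theorem \ref{theorem_selection} to these partial homeomorphisms, and set $X=\rho[X']$.

The space $X$ is Polish and disjoint from $T$, and no $g\in\HH$ maps a point of $X$ to a different point of $X$. Furthermore, $X$ is totally disconnected, because $\pi$ maps it injectively into $\iota[2^\omega]$.

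To prove (1), let $N_i\subseteq X$ for $i\in\omega$ be zero-dimensional. By Lemma \ref{lemma_separation}, there is $z\in P$ such that each $f_{z,i}$ has no zeros in $N_i$. The unique element of $X'_z$ is a point of $X$ at which every $f_{z,i}$ vanishes. So it does not belong to $\bigcup_{i\in\omega}N_i$.

To prove (2), let $h$ be a partial homeomorphism of $X$, and let $N$ be the zero-dimensional set given by Theorem \ref{theorem_reduction}. If $p\in\dom(h)\setminus N$, then $h(p)=g(p)$ for some $g\in\HH$, because $p\notin T$. As both $p$ and $g(p)$ belong to $X$, it follows that $h(p)=p$. Hence $\mov(h)\subseteq N$.

To prove (3), let $H\subseteq X$ be homogeneous. We can assume that $|H|\geq 2$. Then $H$ is covered by the sets $\mov(h)$, where $h$ ranges over the homeomorphisms of $H$. These sets are open in $H$, and they are zero-dimensional by (2). Hence $H$ is zero-dimensional.
\end{proof}

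\section{A compact counterexample}\label{section_compact}

It is well-known that every Polish space has a compactification with countable-dimensional remainder (this fact is used in \cite{pol}), and that every compact space can be enlarged to an absolute retract by adding a countable-dimensional set. We include a short proof of the combination that we need.

\begin{lemma}\label{lemma_retract}
Every non-empty Polish space $X$ can be embedded in a compact absolute retract $M$ in such a way that $M\setminus X$ is countable-dimensional.
\end{lemma}
\begin{proof}
Set $Q=[0,1]^\omega$, and let $Q_{\mathrm{fin}}$ consist of the elements of $Q$ that are eventually zero. Being a countable union of finite-dimensional cubes, $Q_{\mathrm{fin}}$ is countable-dimensional. We can assume that $X=\bigcap_{n\in\omega}O_n$, where $O_0\supseteq O_1\supseteq\cdots$ are open in $Q$. Pick continuous functions $\lambda_n:Q\longrightarrow[0,1]$ such that $\lambda_n^{-1}(0)=Q\setminus O_n$, and define $\theta:Q\longrightarrow Q$ by
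$$
\theta(x)(2n)=\lambda_n(x)\quad\text{and}\quad\theta(x)(2n+1)=\lambda_n(x)\cdot x(n).
$$
If $x\in X$ then $\theta^{-1}(\theta(x))=\{x\}$, so $\theta\re X$ is an embedding by Lemma \ref{lemma_embedding}. If $x\notin X$ then $\theta(x)\in Q_{\mathrm{fin}}$. Thus $K=\theta[Q]$ is compact and $K\setminus\theta[X]\subseteq Q_{\mathrm{fin}}$.

Given $s\in[0,1]^n$, let $\delta_n(s)$ be the distance from $s$ to $\{y\re n:y\in K\}$ in the maximum metric (where $\delta_0=0$), and set $\psi_n(s)=\max\{0,1-n\delta_n(s)\}$. Define
$$
M=\{x\in Q:x(n)\leq\psi_n(x\re n)\text{ for every }n\in\omega\}.
$$
Clearly $K\subseteq M$. If $x\in M\setminus K$, then the sequence of the $\delta_n(x\re n)$ is non-decreasing and eventually positive, so $\psi_n(x\re n)=0$ for all sufficiently large $n$. Therefore $M\setminus\theta[X]\subseteq Q_{\mathrm{fin}}$. Finally, the recursion
$$
r(x)(n)=\min\{x(n),\psi_n(r(x)\re n)\}
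$$
defines a retraction $r:Q\longrightarrow M$.
\end{proof}

The following is a more precise version of Theorem \ref{theorem_intro_compact}. The verification of property $C$ is the one that is known for Pol's compactum \cite{pol}.

\begin{theorem}\label{theorem_compact}
There exists a compact absolute retract $M$ such that:
\begin{itemize}
\item $M$ is not countable-dimensional,
\item Every homogeneous subspace of $M$ is countable-dimensional,
\item $M$ has property $C$, hence it is weakly infinite-dimensional.
\end{itemize}
In particular, $M$ is not $\sigma$-homogeneous.
\end{theorem}
\begin{proof}
Let $X$ be given by Theorem \ref{theorem_polish} for $E=[0,1]^\omega$, let $M\supseteq X$ be given by Lemma \ref{lemma_retract}, and set $L=M\setminus X$. Since $M$ contains $X$, it is not countable-dimensional.

Let $h$ be a partial homeomorphism of $M$, and let $h'$ be its restriction to $X\cap h^{-1}[X]$. Then
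$$
\mov(h)\subseteq L\cup h^{-1}[L]\cup\mov(h'),
$$
so $\mov(h)$ is countable-dimensional. A homogeneous subspace of $M$ with at least two points is covered by relatively open sets of this form, hence it is countable-dimensional.

Finally, let $\UU_n$ for $n\in\omega$ be open covers of $M$. If $N\subseteq M$ is zero-dimensional, then $N$ has a partition into relatively open sets that refines $\UU_n$. By metrizability, it can be expanded to a family of pairwise disjoint open subsets of $M$ that still refines $\UU_n$. Write $L=\bigcup_{n\geq 1}N_n$ with each $N_n$ zero-dimensional, and let $\VV_n$ be such a family for $N_n$ and $\UU_n$. The points not covered by $\bigcup_{n\geq 1}\VV_n$ form a compact subset $N_0$ of the totally disconnected space $X$. So $N_0$ is zero-dimensional, and we can cover it by a suitable $\VV_0$ in the same way.
\end{proof}

\section{Optimality}\label{section_optimality}

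This section contains two positive results that complement the counterexamples. Both are short deductions from the known zero-dimensional theorems. The first one relies on the classical fact that the Hilbert cube is the union of $\aleph_1$ zero-dimensional subspaces.

\begin{theorem}\label{theorem_aleph}
In $\ZFC$, every analytic space $X$ has the following properties:
\begin{itemize}
\item $X$ is the union of at most $\aleph_1$ homogeneous analytic subspaces,
\item $X$ is the union of at most $\aleph_1$ pairwise disjoint homogeneous $\bD^1_2$ subspaces.
\end{itemize}
The bound $\aleph_1$ cannot be lowered, even for compact absolute retracts and subspaces of arbitrary complexity.
\end{theorem}
\begin{proof}
We can assume that $X\subseteq[0,1]^\omega$. Let $D_\alpha$ for $\alpha<\omega_1$ be distinct cosets of $\QQQ$ in $\RRR$. The sets $N_\alpha=([0,1]\setminus D_\alpha)^\omega$ are zero-dimensional and $\Gd$. They cover $[0,1]^\omega$, because the coordinates of a point meet only countably many cosets. Hence the sets $X\cap N_\alpha\setminus\bigcup_{\beta<\alpha}N_\beta$ partition $X$ into zero-dimensional Borel subsets of $X$. Now apply Theorem \ref{theorem_am} to each of them. The last assertion is given by Theorem \ref{theorem_compact}.
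\end{proof}

The second result answers \cite[Question 8.2]{agostini_medini}. Its zero-dimensional case is due to Ostrovsky \cite{ostrovsky} for Borel spaces, and to Medini and Vidny\'anszky \cite{medini_vidnyanszky} under $\AD$ (see also \cite[Theorems 1.1 and 1.2]{agostini_medini}). By Theorem \ref{theorem_compact}, the assumption on the dimension cannot be weakened to property $C$.

\begin{theorem}\label{theorem_countable_dimensional}
Let $X$ be a countable-dimensional space. Assume that $X$ is Borel or that $\AD$ holds. Then $X$ is $\sigma$-homogeneous with pairwise disjoint $\Gd$ witnesses.
\end{theorem}
\begin{proof}
Every zero-dimensional subspace of $X$ is contained in a zero-dimensional $\Gd$ subset of $X$ (see \cite[Theorem 1.2.14]{engelking}). So $X=\bigcup_{n\in\omega}G_n$, where the $G_n$ are zero-dimensional and $\Gd$ in $X$. Each $X\setminus\bigcup_{m<n}G_m$ is $\Fs$ in $X$, hence it is the union of closed sets $\varnothing=F_{n,0}\subseteq F_{n,1}\subseteq\cdots$. The sets
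$$
G_n\cap(F_{n,k+1}\setminus F_{n,k})
$$
for $n,k\in\omega$ partition $X$ into zero-dimensional $\Gd$ sets. By the results just cited, each of them is $\sigma$-homogeneous with pairwise disjoint closed witnesses. These witnesses are $\Gd$ in $X$.
\end{proof}

Applying Theorem \ref{theorem_am} to the same partition recovers the observation of Agostini and Medini that countable-dimensional analytic spaces are $\sigma$-homogeneous. Inside our counterexample, this sufficient condition is also necessary.

\begin{corollary}
Let $M$ be as in Theorem \ref{theorem_compact}. Then an analytic subspace of $M$ is $\sigma$-homogeneous iff it is countable-dimensional.
\end{corollary}

\section{Open questions}

Consider the compact spaces all of whose Polish subspaces are $\sigma$-homogeneous. This class contains the countable-dimensional compact spaces, and Theorem \ref{theorem_polish} shows that all of its members are weakly infinite-dimensional. By Theorem \ref{theorem_compact}, the second inclusion is strict. We do not know whether the first one is.

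\begin{question}
Does every compact space that is not countable-dimensional have a Polish (or at least analytic) subspace that is not $\sigma$-homogeneous?
\end{question}

In passing from Theorem \ref{theorem_polish} to Theorem \ref{theorem_compact}, we left the given space $E$, and we lost some control over the dimension of the homogeneous subspaces. The last two questions ask whether this can be avoided.

\begin{question}
Does every strongly infinite-dimensional compact space have a compact subspace that is not $\sigma$-homogeneous?
\end{question}

\begin{question}
Is there a compact space that is not countable-dimensional, and whose homogeneous subspaces are all zero-dimensional?
\end{question}

\end{document}
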